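\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\kin}{k^{in}}
\newcommand{\kout}{k^{out}}
\newcommand{\ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\chr}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Submodular Stochastic Probing without Continuous Greedy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{stochastic probing}, elements are active independently with known
probabilities. A strategy probes them one at a time and has to keep every
active element it finds. The probed set must be independent in $\kout\ge1$
\emph{outer} matroids, and the kept set in $\kin\ge0$ \emph{inner} matroids.
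For monotone submodular objectives, Adamczyk, Sviridenko and Ward~\cite{ASW14}
obtained a $(1-1/\mathrm{e})/(\kin+\kout+1)$-approximation from a strengthened
analysis of the continuous greedy algorithm and an iterative rounding
procedure. We give a short proof of their result, with the better ratio
$1/(\kin+\kout+1)$. The algorithm solves a linear program weighted by the
current marginal values, probes one element drawn in proportion to the
solution, and repeats. The analysis consists of an elementary exchange
inequality and an induction. It also gives the ratio $1/(\kin+\kout)$
of~\cite{ASW14} for linear objectives.
\end{abstract}

\section{Introduction}

In many optimization problems the input can be learned only by acting on it.
A solution is then an adaptive strategy, and the benchmark is the best such
strategy~\cite{DGV08}. Stochastic probing, introduced by Gupta and
Nagarajan~\cite{GN13}, is a model of this kind that covers stochastic matching
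and sequential posted pricing.

An instance has a universe $E$ in which each element $e$ is \emph{active} with
a known probability $p_e$, independently of the others. A \emph{probe} of $e$
reveals whether it is active, and if so, $e$ joins the solution irrevocably.
Write $Q$ for the set of elements probed so far, and $S\subseteq Q$ for the
active ones among them. There are $\kout\ge1$ \emph{outer} matroids and
$\kin\ge0$ \emph{inner} matroids on $E$. An element $e\notin Q$ may be probed
only if $Q\cup\{e\}$ is independent in every outer matroid and $S\cup\{e\}$ is
independent in every inner matroid. The aim is to maximize the expected final
value of $f(S)$, where $f:2^E\to\mathbb{R}_{\ge0}$ is monotone and submodular.
The function and the matroids are given by value and independence oracles, and
all numbers are rational. Throughout, $k=\kin+\kout$.

\subsection{Our results}

The main theorem of Adamczyk, Sviridenko and Ward~\cite{ASW14} gives a
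$\frac{1-1/\mathrm{e}}{k+1}$-approximation for this problem. We prove it in
the following stronger form.

\begin{thm}\label{thm:sub}
Stochastic probing with a monotone submodular objective has a randomized
polynomial-time $\frac{1}{\kin+\kout+1}$-approximation algorithm.
\end{thm}

Their second theorem is obtained along the way.

\begin{thm}\label{thm:lin}
For a linear objective, the same algorithm is a
$\frac{1}{\kin+\kout}$-approximation.
\end{thm}

The algorithm of~\cite{ASW14} first computes a good fractional solution, and
then shrinks it after each probe so that it stays feasible. The factor
$1-1/\mathrm{e}$ is lost in the first stage, which needs a bound of Vondr\'ak
comparing continuous greedy~\cite{CCPV11} with the concave closure of $f$. Our
observation is that the vector being shrunk need not be the vector from which
the probes are drawn, so the algorithm does not have to know it. We shrink the
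vector of probing probabilities of the optimal strategy, and we do so only in
the analysis.

This removes the first stage altogether. The proof uses no continuous greedy,
no multilinear extension and no concave closure. It also does without the
bijective basis exchange theorem, the randomly chosen guiding sets and the
optional stopping argument of~\cite{ASW14}. The algorithm maintains only $Q$
and $S$, at the cost of solving a linear program before each probe.

\subsection{Applications}

\paragraph*{Stochastic matching with patience~\cite{CIKMR09}}
In this model of online dating and kidney exchange, the elements are the edges
of a graph. The kept edges must form a matching, and each vertex limits the
number of probes on its edges. For bipartite graphs $\kin=\kout=2$, so the
algorithm has ratio $1/5$ for monotone submodular objectives, and the known
ratio $1/4$ for edge weights.

\subsection{Related work}

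The journal version~\cite{ASW16} of~\cite{ASW14} stops continuous greedy at a
time $T\in(0,1]$ and obtains the ratio $(1-\mathrm{e}^{-T})/(Tk+1)$, which is
below $1/(k+1)$ for every $T$. Feldman, Svensson and Zenklusen~\cite{FSZ16},
Adamczyk~\cite{Ada15}, and Adamczyk and W{\l}odarczyk~\cite{AW18} treat
submodular probing with contention resolution schemes. They cover other
constraints or non-monotone objectives, but each still starts from a
strengthened bound for a version of continuous greedy. Without inner
constraints, the ratio $1/(k+1)$ is attained by the adaptive greedy algorithm.
This is due to Asadpour, Nazerzadeh and Saberi~\cite{ANS08} for one matroid
and to Golovin and Krause~\cite{GK11} in general, and it extends the
deterministic bound of Fisher, Nemhauser and Wolsey~\cite{FNW78}. We know of
no earlier proof of this ratio with both kinds of constraints.

Our algorithm is a fractional version of the Residual Random Greedy algorithm
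of Buchbinder, Feldman, Naor and Schwartz~\cite{BFNS14}, which repeatedly adds
a random element of a maximum-weight base of a contracted matroid. Buchbinder,
Feldman and Garg~\cite{BFG19} prove the ratio $1/2$ for that algorithm by
following a shrinking copy of the optimum, and our induction has the same
plan. The linear program is that of~\cite{GN13}. Probing in proportion to a
fractional solution, and repairing feasibility one matroid at a time, are
ideas of~\cite{ASW14}; the case $x=y$ of Lemma~\ref{lem:step} is essentially
their loss estimate. Inequalities like Lemma~\ref{lem:exchange} are also
familiar from matroid prophet inequalities~\cite{KW12,LS18}, and MacRury, Nuti
and Vondr\'ak~\cite{MNV26} use a one-vector version for $k$ matroids, together
with a residual linear program, for linear objectives. None of these results
is assumed below.

\section{Preliminaries}

We abbreviate $S\cup\{e\}$ and $S\setminus\{e\}$ to $S+e$ and $S-e$, and write
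$\chr{S}$ for the characteristic vector of $S$. For vectors, the product
$a\cdot b$, the quotient $a/b$ and the relation $a\le b$ are coordinatewise,
while $\ip{a}{b}=\sum_e a_eb_e$ and $a(S)=\sum_{e\in S}a_e$. A strategy gains
nothing from an element that is never active, so we assume that all $p_e>0$.
The expected value of an optimal strategy is denoted by $\ex{OPT}$.

\subsection{Matroids and polytopes}

The polytope $\Pol(\M)$ of a matroid $\M$ is the convex hull of the
characteristic vectors of its independent sets. It is downward closed in
$\mathbb{R}^E_{\ge0}$. An independent set has at most $|B|$ elements in the
span of a set $B$, so
\begin{equation}\label{eq:span}
x(\spn B)\le|B|\qquad\text{for all }x\in\Pol(\M),\ B\subseteq E.
\end{equation}
For an independent set $A$, we regard the contraction $\M/A$ as a matroid on
all of $E$. Its independent sets are the sets $B\subseteq E\setminus A$ such
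that $A\cup B$ is independent in $\M$. In particular, if $x\in\Pol(\M/A)$ and
$x_e>0$, then $e\notin A$, the set $A+e$ is independent, and
$(\M/A)/e=\M/(A+e)$. See~\cite{Sch03} for background.

The following lemma bounds the cost of making room in one vector $y$ for an
element drawn from another vector $x$.

\begin{lemma}\label{lem:exchange}
Let $x,y\in\Pol(\M)$ and $w\in\mathbb{R}^E_{\ge0}$. There are vectors
$y^e\in\Pol(\M/e)$ with $y^e\le y$, one for each $e$ with $x_e>0$, such that
\[
\sum_{e:\,x_e>0}x_e\ip{w}{y-y^e}\le\ip{w}{y}.
\]
\end{lemma}

\begin{proof}
The claim is preserved under convex combinations of $y$, so assume that
$y=\chr{B}$ with $B$ independent. Let $x_e>0$. If $e\notin\spn B$, then $B$ is
already independent in $\M/e$, and we delete nothing from it. Otherwise, let
$C_e$ be the minimal subset of $B$ that spans $e$. Thus $C_e=\{e\}$ if
$e\in B$, and if $e\notin B$ then $C_e+e$ is the unique circuit of $B+e$. The
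set $C_e$ is nonempty because $e$ is not a loop. Delete from $B$ an element of
$C_e$ of least weight $w$; what remains is independent in $\M/e$. In either
case let $y^e$ be the characteristic vector of the remaining set, and let
$\ell_e=\ip{w}{y-y^e}$ be the deleted weight.

For $\theta\ge0$ put $B_\theta=\{i\in B: w_i>\theta\}$. If $\ell_e>\theta$,
then $C_e\subseteq B_\theta$, and so $e\in\spn B_\theta$. By~\eqref{eq:span},
\[
\sum_{e:\,x_e>0}x_e\ell_e
=\int_0^\infty x(\{e:\ell_e>\theta\})\,d\theta
\le\int_0^\infty|B_\theta|\,d\theta=w(B).\qedhere
\]
\end{proof}

\subsection{Submodular functions}

For $S\subseteq E$, define the vector $w^S$ of expected marginal values by
\[
w^S_e=p_e\bigl(f(S+e)-f(S-e)\bigr).
\]
We need only two standard consequences of monotonicity and submodularity:
\begin{align}
0\le w^R&\le w^S &&\text{for }S\subseteq R\subseteq E,\label{eq:decr}\\
f(O)&\le f(R)+\sum_{e\in O}\bigl(f(R+e)-f(R-e)\bigr)
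&&\text{for }O,R\subseteq E.\label{eq:cover}
\end{align}
The first is the property of diminishing returns. For the second, use
$f(O)\le f(R\cup O)$ and add the elements of $O\setminus R$ to $R$ one at a
time; the terms with $e\in R$ are nonnegative.

\subsection{Overview of the algorithm}

A \emph{state} is a pair $(Q,S)$ with $S\subseteq Q$, where $Q$ is independent
in the outer matroids and $S$ in the inner ones. Its residual polytope is
\[
\Pol(Q,S)=\left\{x\in\mathbb{R}^E_{\ge0}\ \middle|\
\begin{aligned}
x&\in\Pol(\M/Q)&&\text{for every outer matroid }\M\\
p\cdot x&\in\Pol(\M/S)&&\text{for every inner matroid }\M
\end{aligned}\right\}.
\]
The algorithm starts at $(\emptyset,\emptyset)$ and repeats two steps.
\begin{enumerate}
\item Find $x\in\Pol(Q,S)$ maximizing $\ip{w^S}{x}$. If the maximum is $0$,
stop and output $S$.
\item Let $\Sigma=x(E)$. Draw one element $e$ with probability $x_e/\Sigma$
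and probe it. Add $e$ to $Q$, and also to $S$ if it is active.
\end{enumerate}
Every probe is legal. Indeed, $x_e>0$ and $p_ex_e>0$ imply that $Q+e$ and
$S+e$ are independent in the respective matroids, and that $e\notin Q$
because $\kout\ge1$. Hence there are at most $|E|$ probes. A matroid polytope
has a polynomial-time separation algorithm~\cite{Cun84}, so the ellipsoid
method~\cite{GLS88} carries out Step~1 exactly in polynomial time.

The optimal strategy enters the analysis only through the following
observation of~\cite{GN13}.

\begin{lemma}\label{lem:opt}
Let $y^*_e$ be the probability that the optimal strategy probes $e$, and let
$O$ be its output. Then $\pr{e\in O}=p_ey^*_e$ for all $e$, and
$y^*\in\Pol(\emptyset,\emptyset)$.
\end{lemma}

\begin{proof}
Whether $e$ is probed is independent of whether it is active, which gives the
first claim. So $p\cdot y^*=\ex{\chr{O}}$, while $y^*$ is the expected
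characteristic vector of the probed set. These two random sets are always
independent in the inner and the outer matroids, respectively.
\end{proof}

\section{Linear stochastic probing}

We first bound the effect of one probe on a linear function of an arbitrary
feasible vector $y$.

\begin{lemma}\label{lem:step}
Let $x,y\in\Pol(Q,S)$ with $\Sigma=x(E)>0$, and let
$w\in\mathbb{R}^E_{\ge0}$. Probe an element $e$ drawn with probability
$x_e/\Sigma$, and let $(Q',S')$ be the new state. There is a vector
$y'\in\Pol(Q',S')$, determined by $e$ and the outcome of the probe, such that
$y'\le y$ and
\[
\ex{\ip{w}{y-y'}}\le\frac{k}{\Sigma}\ip{w}{y}.
\]
\end{lemma}

\begin{proof}
For each of the $k$ matroids we find a vector $z$, with $0\le z\le y$, that
satisfies the constraint of that matroid in the new state and has
$\ex{\ip{w}{y-z}}\le\ip{w}{y}/\Sigma$.

For an outer matroid $\M$, apply Lemma~\ref{lem:exchange} in $\M/Q$ to $x$,
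$y$ and $w$, and take $z=y^e$. For an inner matroid $\M$, apply it in $\M/S$
to $p\cdot x$, $u=p\cdot y$ and $w/p$. Take $z=u^e/p$ if $e$ is active. If it
is not, the constraint is unchanged and we take $z=y$. Then
\[
\ex{\ip{w}{y-z}}=\sum_{e:\,x_e>0}\frac{p_ex_e}{\Sigma}\ip{w/p}{u-u^e}
\le\frac{\ip{w/p}{u}}{\Sigma}=\frac{\ip{w}{y}}{\Sigma}.
\]

Let $y'$ be the coordinatewise minimum of the $k$ vectors $z$. It lies in
$\Pol(Q',S')$ because each constraint is downward closed, and $y-y'$ is at
most the sum of the $k$ vectors $y-z$.
\end{proof}

The greedy choice of $x$ makes this loss at most $k$ times the expected gain
of the probe. The next lemma adds up these estimates. It holds for every
monotone submodular $f$.

\begin{lemma}\label{lem:main}
Let $R$ be the output of the algorithm when it is run from a state $(Q,S)$.
For every $y\in\Pol(Q,S)$,
\[
\ex{\ip{w^R}{y}}\le k\,\ex{f(R)-f(S)}.
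\]
\end{lemma}

\begin{proof}
We use induction on $|E\setminus Q|$. Let $x$ be the vector found in Step~1,
so that $\ip{w^S}{y}\le\ip{w^S}{x}$. If the algorithm stops at once, as it
does when $Q=E$, then $R=S$ and both sides are $0$.

Otherwise, take $(Q',S')$ and $y'$ from Lemma~\ref{lem:step} with $w=w^S$.
By~\eqref{eq:decr} and $y'\le y$,
\[
\ex{\ip{w^R}{y-y'}}\le\ex{\ip{w^S}{y-y'}}
\le\frac{k}{\Sigma}\ip{w^S}{y}
\le\frac{k}{\Sigma}\ip{w^S}{x}
=k\,\ex{f(S')-f(S)}.
\]
The equality holds because $x$ vanishes on $S$ and each $e\notin S$ is added
with probability $p_ex_e/\Sigma$. Now condition on the first probe and its
outcome. This fixes $(Q',S')$ and $y'$, and does not change the distribution
of the unprobed elements. Applying the induction hypothesis and averaging, we
get
\[
\ex{\ip{w^R}{y'}}\le k\,\ex{f(R)-f(S')}.
\]
The lemma is the sum of the two displayed inequalities.
\end{proof}

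From now on $R$ is the output of the run from $(\emptyset,\emptyset)$. Since
$f(\emptyset)\ge0$, Lemmas~\ref{lem:opt} and~\ref{lem:main} give
\begin{equation}\label{eq:key}
\ex{\ip{w^R}{y^*}}\le k\,\ex{f(R)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
If $f(S)=\sum_{e\in S}c_e$, then $w^R=p\cdot c$ for every $R$. By
Lemma~\ref{lem:opt}, the left side of~\eqref{eq:key} is
$\sum_e c_e\,\pr{e\in O}=\ex{OPT}$.
\end{proof}

\section{Submodular stochastic probing}

For a submodular objective, the left side of~\eqref{eq:key} falls short of
$\ex{OPT}$ by at most $\ex{f(R)}$.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
For any fixed set $R$, average~\eqref{eq:cover} over the output $O$ of the
optimal strategy. Since $\pr{e\in O}=p_ey^*_e$, we obtain
\[
\ex{OPT}\le f(R)+\ip{w^R}{y^*}.
\]
Averaging this over the output $R$ of the algorithm and using~\eqref{eq:key}
gives
\[
\ex{OPT}\le(k+1)\,\ex{f(R)}.\qedhere
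\]
\end{proof}

\paragraph*{Remark}
The argument also covers the two-stage design of~\cite{ASW14}. Start from any
$x=x^0\in\Pol(\emptyset,\emptyset)$. Instead of solving a linear program after
each probe, replace $x$ by the vector $y'$ that Lemma~\ref{lem:step} gives for
$y=x$ and $w=w^S$, and stop when $\ip{w^S}{x}=0$. The proof of
Lemma~\ref{lem:main} uses the optimality of $x$ only through
$\ip{w^S}{y}\le\ip{w^S}{x}$, so it remains valid for $y=x$. Hence this
iterative rounding satisfies $(k+1)\,\ex{f(R)}\ge\ex{f(O)}$ for every random
set $O$ with marginals $p\cdot x^0$. When $O$ contains its elements
independently, this is the rounding guarantee that~\cite{ASW14} apply to the
output of continuous greedy.

\end{document}
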